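# Ergodicity of infinite volume $\Phi^4_3$ at high temperature via supersolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Duch, Hairer, Yi and Zhao that, at small coupling, the $\Phi^4_3$ dynamic on $\mathbb R^3$ has a unique invariant measure and forgets its initial condition exponentially fast. The main step bounds the moments of the fundamental solution of the linearised equation by a heat kernel. It uses one explicit supersolution, built in a box of fixed size, and one renewal inequality. The argument gives every rate below that of the free dynamic, and it also constructs the infinite volume process.

## 1 Introduction

The $\Phi^4_3$ dynamic is the Langevin equation of the scalar field with quartic interaction in three dimensions. It is defined through the approximations

$$\mathcal L\Phi=\xi_{\varepsilon,\ell}-\lambda\Phi^3+C_{\varepsilon,\ell}\Phi,\qquad \mathcal L=\partial_t-\Delta+1. \tag{1.1}$$

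Here $\xi_{\varepsilon,\ell}$ is space-time white noise of spatial period $\ell$, mollified at scale $\varepsilon$. The counterterm $C_{\varepsilon,\ell}$ diverges as $\varepsilon\to0$, so convexity is lost however small $\lambda$ is.

We use the same approximations and state space as [DHYZ25]. Thus $\kappa=10^{-4}$, $w(x)=(1+|x|^2)^{-\kappa/2}$, and $E=\mathcal C^{-1/2-\kappa}(w)$ is the completion of $C_c^\infty(\mathbb R^3)$ in the weighted Hölder–Besov norm.

**Theorem 1.1.** *Let $p\ge1$ and $\gamma\in(0,1)$. There are $\lambda_\star,C>0$ such that the following holds for $\lambda\in(0,\lambda_\star]$. As $\varepsilon\to0$ and $\ell\to\infty$, the solutions of (1.1) converge to a Feller Markov process $\Phi_t(\phi)$ on $E$. This process has exactly one invariant probability measure, and*

$$\Big(\mathbb E\sup_{\phi,\tilde\phi\in E}\|\Phi_t(\phi)-\Phi_t(\tilde\phi)\|_E^p\Big)^{1/p}\le C\lambda^{-1/2}e^{-\gamma t},\qquad t\ge1. \tag{1.2}$$

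This contains the ergodicity theorem [DHYZ25, Theorem 1.3]. Its technical form, the linearised estimate [DHYZ25, Theorem 2.13], is Corollary 2.3 below.

**Remark 1.2.** Besides classical parabolic theory and Besov space estimates, we quote two results, both on a torus of fixed size. One is the moment bound for the usual stationary trees. The other is the convergence of the dynamic on that torus, which is needed only to construct the process. We use no result of [DHYZ25] and no known a priori bound in infinite volume.

**Remark 1.3.** In [DHYZ25] the limit is also characterised as a modelled distribution, and its time continuity and the Osterwalder–Schrader axioms are established. We do not reprove those results. Our argument is specific to the scalar model.

### 1.1 Short literature review

The weakly coupled $\Phi^4_3$ measure was constructed in [FO76, MS76]. The dynamic was solved locally in [Hai14, CC18], and global bounds were obtained in [MW17, GH19, MW20]. For $\Phi^4_2$, uniqueness of the invariant measure is known up to the critical point [BDW25]. A three-dimensional model with harmonic confinement is treated in [DFT26].

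The closest work is [DHYZ25]. Its proof restarts the stochastic objects at stopping times, following [CLL13, KT25], and solves the linearised equation in Besov spaces with time-dependent weights, following [HL15]. It needs an extension of the Hölder bounds of [MW20] and estimates for trees with initial data. The process itself is built in weighted spaces of modelled distributions. Duch and Gubinelli [DG26] replace the stopping times by a variational argument, but only for two-dimensional models in which Wick ordering suffices.

We keep two ideas from [DHYZ25]: restarting when the noise becomes large, and discarding the nonnegative part of the potential. Our change of variables is that of Jagannath and Perkowski [JP23]. The supersolution uses Zvonkin's coordinates [Zvo74] and the classical linearisation of the Riccati equation. Lemma 3.3 is a bound of the type proved in [MW20], and we obtain it by rescaling, in the manner of [PQS07, CG25]. Lemma 4.1 has a two-dimensional counterpart in [BDW25].

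The simplification comes from three points.

1. The supersolution is an explicit function of the nonlinear solution. The chain rule then produces the singular part of the potential exactly, so no Hölder estimate on the solution is needed.
2. The renewal inequality restarts in space as well as in time. All the analysis therefore takes place in one box, without weights.
3. At each restart we attach an artificial past to the noise, so stationary trees suffice.

## 2 Main technical results

Let $\xi$ be white noise on $\mathbb R\times\mathbb R^3$, with its usual filtration $(\mathcal F_t)$. For an integer $\ell\ge1$, let $\xi_\ell$ be the periodic extension of its restriction to $\mathbb R\times[-\ell/2,\ell/2)^3$, and let $\xi_\infty=\xi$. Fix a smooth $M$ of integral one, supported in the unit ball. For $\varepsilon\in(0,1]$, let $\xi_{\varepsilon,\ell}$ be the spatial convolution of $\xi_\ell$ with $\varepsilon^{-3}M(\cdot/\varepsilon)$.

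Write $\mathcal L^{-1}$ for integration from time $-\infty$, and let $X=\mathcal L^{-1}\xi_{\varepsilon,\ell}$ and $W=X^2-\mathbb EX^2$. Set

$$C^{(1)}_{\varepsilon,\ell}=\mathbb EX^2,\qquad C^{(2)}_{\varepsilon,\ell}=\mathbb E[W\mathcal L^{-1}W],\qquad C_{\varepsilon,\ell}=3\lambda C^{(1)}_{\varepsilon,\ell}-9\lambda^2C^{(2)}_{\varepsilon,\ell},$$

and $C_\varepsilon=C_{\varepsilon,\infty}$. We study the equation

$$(\partial_t-\Delta+m)\Phi=\xi_{\varepsilon,\ell}+S-\lambda\Phi^3+C_\varepsilon\Phi, \tag{2.1}$$

where $m\in[-2,2]$ is a constant and $S$ is a random continuous function with $|S|\le1$. By Lemma B.1, equation (1.1) is the case

$$S=0,\qquad m=1+C_\varepsilon-C_{\varepsilon,\ell}=1+O\big((\lambda+\lambda^2)\ell^{-2}\big). \tag{2.2}$$

A *solution* is a random function, continuous for $t\ge0$, that satisfies (2.1) in the sense of distributions. It need not be adapted. Constants never depend on $\varepsilon,\ell,m,S$ or the solution.

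We write $\|\cdot\|_\alpha$ for the norm of $\mathcal C^\alpha=B^\alpha_{\infty,\infty}(\mathbb R^3)$, and $\|f\|_{L^p(\rho)}=\|\rho f\|_{L^p}$. Spaces on the torus $\mathbb T^3_n$ of side $n$ are closures of smooth functions. The kernel of $e^{at\Delta}$ is denoted by $G^a_t$.

The following is the standard finite volume theory [Hai14, CC18, MW17]. It applies to (2.1) because $C_\varepsilon-C_{\varepsilon,n}$ converges as $\varepsilon\to0$ (Lemma B.1).

**Theorem 2.1.** *Fix $\lambda,t>0$ and an integer $n\ge1$. There is a random continuous map $\Phi^n_t$ from $\mathcal C^{-1/2-\kappa}(\mathbb T_n^3)$ to itself with the following property. Suppose that $\varepsilon_j\to0$, $m_j\to1$, and that continuous periodic initial data $\phi_j$ converge to $\phi$ in this space. Then the corresponding solutions of (2.1), with $\ell=n$ and $S=0$, converge at time $t$ to $\Phi_t^n(\phi)$ in probability.*

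### 2.1 Linearised equation

Given two solutions $\Phi,\tilde\Phi$, put

$$V=\lambda(\Phi^2+\Phi\tilde\Phi+\tilde\Phi^2)-C_\varepsilon .$$

Let $J_{s,t}$ be the solution operator of $(\partial_t-\Delta+V)D=0$ from time $s$ to time $t$, and let $J_{s,t}(x,y)\ge0$ be its kernel. Then $e^{-m(t-s)}J_{s,t}$ propagates $\Phi-\tilde\Phi$. When $\tilde\Phi=\Phi$, it is the linearised flow.

**Theorem 2.2.** *Let $p\ge1$ and $\nu\in(0,1)$. There are $\lambda_\star,C>0$ such that, for $\lambda\le\lambda_\star$, any two $\ell$-periodic solutions, $0\le s<t$ and $x,y\in\mathbb R^3$,*

$$\mathbb E\big[J_{s,t}(x,y)^p\,\big|\,\mathcal F_s\big]^{1/p}\le Ce^{\nu(t-s)}G^2_{t-s}(x-y).$$

**Corollary 2.3.** *Let $p,A\ge1$, and let $\rho>0$ satisfy $\rho(x)\le Ae^{|x-y|/4}\rho(y)$ for all $x,y$. Let $\Phi$ be a periodic solution of (1.1) with an additional source $S$ as above. Suppose that*

$$(\mathcal L+3\lambda\Phi^2-C_{\varepsilon,\ell})D=0$$

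*after time $s\ge0$, and that $D(s)$ is continuous, periodic and $\mathcal F_s$-measurable. For $0\le\lambda\le\lambda_\star(p)$ and $t\ge s$,*

$$\mathbb E\|D(t)\|_{L^p(\rho)}^p\le C_pA^pe^{-p(t-s)/3}\,\mathbb E\|D(s)\|^p_{L^p(\rho)} .$$

*Proof.* Take $\nu=1/8$, and take $\lambda_\star$ so small that $7/8\le m\le2$ in (2.2). Theorem 2.2, which is trivial for $\lambda=0$, and Minkowski's inequality give

$$\rho(x)\,\mathbb E\big[|D(t,x)|^p\,\big|\,\mathcal F_s\big]^{1/p}\le CAe^{-\frac34(t-s)}\int G^2_{t-s}(x-y)e^{|x-y|/4}\rho(y)|D(s,y)|\,dy .$$

Since $e^{|x|/4}\le\prod_i2\cosh(x_i/4)$, we have $\int G^2_t(x)e^{|x|/4}dx\le8e^{3t/8}$. Young's convolution inequality gives the claim, with rate $3/8$ in place of $1/3$. ∎

The weights in [DHYZ25, Theorem 2.13] are products of $(1+|ax|^2)^{-2}$, with $a\in(0,1]$, and the exponential of an $O(\lambda_\star)$-Lipschitz function. For small $\lambda_\star$ they satisfy our assumption with a universal $A$.

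### 2.2 Infinite volume dynamic

Let $E'=\mathcal C^{-1/2-\kappa/2}(w^{1/2})$. The embedding $E'\subset E$ is compact, and $L^q(w)\subset E$ for $6\le q<\infty$; see [Tri06, Chapter 6]. The next two statements are proved in Section 4.

**Lemma 2.4.** *Let $q>6/\kappa$ and $0<\lambda\le\lambda_\star(q)$. Any two $\ell$-periodic solutions satisfy, for $t>0$,*

$$\big(\mathbb E\|\Phi(t)\|_{E'}^q\big)^{1/q}+\sup_x\big(\mathbb E|\Phi(t,x)-\tilde\Phi(t,x)|^q\big)^{1/q}\le C_q\lambda^{-1/2}(t\wedge1)^{-1/2}.$$

**Theorem 2.5.** *For every $\lambda>0$ there are random continuous maps $\Phi_t:E\to E$, $t>0$, with the following property. Suppose that $\varepsilon_j\to0$, $\ell_j\to\infty$, and that $\phi_j\in C(\mathbb T^3_{\ell_j})$ converges to $\phi$ in $E$. Then the corresponding solutions of (1.1) converge at time $t$ to $\Phi_t(\phi)$, in probability in $E$.*

*The analogous maps $\Phi_{s,t}$ started at time $s$ satisfy $\Phi_{r,t}(\phi)=\Phi_{s,t}(\Phi_{r,s}(\phi))$ almost surely for $r<s<t$. They define a Feller Markov process.*

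### 2.3 Proof of Theorem 1.1

Fix $q>p\vee(6/\kappa)$ and $\nu=1-\gamma$. Let $D$ be the difference of two periodic solutions with $m=1$ and $S=0$. By Theorem 2.2 and Lemma 2.4, for $t>1$,

$$\|D(t,x)\|_{L^q(\Omega)}\le e^{-(t-1)}\int\|J_{1,t}(x,y)\|_{L^{2q}(\Omega)}\|D(1,y)\|_{L^{2q}(\Omega)}\,dy\lesssim\lambda^{-1/2}e^{-\gamma t}.$$

For $t=1$ the same bound is Lemma 2.4. Since $w^q$ is integrable and $L^q(w)\subset E$, it also holds for $(\mathbb E\|D(t)\|_E^q)^{1/q}$.

Solutions need not be adapted, so we may apply this to the pair that maximises $\|D(t)\|_E$ in a finite family of solutions. Let $\varepsilon\to0$ and then $\ell\to\infty$, using Theorem 2.1, the definition (4.2) of $\Phi_t$, and Fatou's lemma. This gives (1.2) with the supremum restricted to any finite subset of $C_c^\infty$. Monotone convergence, separability of $E$ and continuity of $\Phi_t$ give (1.2) itself.

By (1.2) and the flow property, $\Phi_{-t,0}(0)$ is Cauchy in $L^1(\Omega;E)$ as $t\to\infty$. Let $\mu$ be the law of its limit. By (1.2) again, the law of $\Phi_t(\phi)$ converges weakly to $\mu$ for every $\phi\in E$. The Feller property shows that $\mu$ is invariant. Dominated convergence shows that every invariant probability measure equals $\mu$. ∎

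## 3 Ergodicity in infinite volume

This section proves Theorem 2.2. We assume $0<\lambda\le1$.

For fixed $\varepsilon$, all coefficients below are continuous functions. At positive times, each function to which we apply the chain rule has $\partial_t$ and $\nabla^2$ in $L^q_{\rm loc}$ for all $q<\infty$. Differential inequalities are meant almost everywhere. The comparison principle and the Feynman–Kac formula hold in this class.

### 3.1 Stochastic objects

Consider (2.1) with the noise $\xi_{\varepsilon,k}$ of period $k$. Given functions $R$ and $h>0$, write

$$\sqrt\lambda\,\Phi=R+hv,\qquad\sqrt\lambda\,\tilde\Phi=R+h\tilde v .$$

Put $b=2\nabla\log h$ and $\mathcal A=\partial_t-\Delta-b\cdot\nabla$, and define

$$\begin{aligned}Z_0&=h^{-1}\big(\sqrt\lambda\,\xi_{\varepsilon,k}-(\partial_t-\Delta+m)R-R^3+C_\varepsilon R\big),\\ Z_1&=-h^{-1}(\partial_t-\Delta+3R^2-C_\varepsilon)h,\qquad Z_2=-3hR .\end{aligned}$$

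Expanding the cube turns (2.1) into

$$\mathcal Av=Z_0+Z_1v+Z_2v^2+I,\qquad I=-h^2v^3-mv+\sqrt\lambda\,S/h. \tag{3.1}$$

Similarly, with $\mathcal B=\mathcal A-Z_1-Z_2(v+\tilde v)$, every $F\ge0$ satisfies

$$(\partial_t-\Delta+V)(hF)=h\mathcal BF+h^3(v^2+v\tilde v+\tilde v^2)F\ge h\mathcal BF. \tag{3.2}$$

We measure the coefficients at time $t$ by

$$N(t)=\|h-1\|_{L^\infty}+\|h^{-1}-1\|_{L^\infty}+\|R\|_{-\frac12-\frac\kappa2}+\|b\|_{-\frac1{10}}+\sum_{i=0}^2\|Z_i\|_{-\frac35}.$$

**Lemma 3.1.** *Fix $k$ and $q\ge1$. For $\lambda\le\lambda_\star(k,q)$ there are $k$-periodic processes $R,h$ on $[0,1]$ whose values at time $t$ depend only on $\xi_k$ on $[0,t]$, and such that*

$$\mathbb E\sup_{t\le1}N(t)^q\le C_{k,q}\lambda^{q/2}.$$

*For fixed $\varepsilon$, the functions $R,h,Z_i$ are continuous in time with values in $C^\infty(\mathbb T^3_k)$.*

This is the transformation of [JP23]. Appendix B proves it in the form stated here. The next three statements are deterministic.

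**Lemma 3.2.** *There is $\eta_0>0$ such that the following holds. Let $\tau\le1$, and suppose that $\|b\|_{-1/10}$ and $\|F_i\|_{-3/5}$ are at most $\eta\le\eta_0$ on $[0,\tau]$. Then*

$$\mathcal Ag=F_0+F_1g+F_2g^2,\qquad g(0)=0,$$

*has a solution on $[0,\tau]\times\mathbb R^3$ with $|g|\lesssim\eta t^{7/10}$ and $|\nabla g|\lesssim\eta t^{1/5}$. The same holds for linear systems of fixed size.*

*Proof.* Multiplication is continuous from $\mathcal C^\alpha\times\mathcal C^\beta$ to $\mathcal C^{\alpha\wedge\beta}$ when $\alpha+\beta>0$. Hence $g\mapsto b\cdot\nabla g+F_0+F_1g+F_2g^2$ maps the unit ball of $\mathcal C^{6/5}$ into $\mathcal C^{-3/5}$, with norm and Lipschitz constant $O(\eta)$.

The bound $\|e^{t\Delta}F\|_{6/5}\lesssim t^{-9/10}\|F\|_{-3/5}$ makes the Duhamel map a contraction on the unit ball of $L^\infty([0,\tau];\mathcal C^{6/5})$. The two estimates follow by integrating $|e^{t\Delta}F|\lesssim t^{-3/10}\|F\|_{-3/5}$ and $|\nabla e^{t\Delta}F|\lesssim t^{-4/5}\|F\|_{-3/5}$. ∎

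**Lemma 3.3.** *Let $\tau\le1$ and $K=1+\sup_{t\le\tau}N(t)$. If $v$ is a continuous solution of (3.1) on $[0,\tau]\times\bar B(x,1)$, then $|v(t,x)|\lesssim K^6t^{-1/2}$ for $0<t\le\tau$.*

The proof is in Appendix A. The main step is the following proposition, proved in Section 3.3.

**Proposition 3.4.** *There are universal constants $\delta_0\in(0,1/6]$ and $C_0$ such that, for each $\delta\in(0,\delta_0]$, there is an integer $L\ge3$ with the following property. Write $G=G^{1/(1-3\delta)}$. Suppose that $N\le\delta^2$ on $[0,\tau]$, where $0<\tau\le1$, and that $v,\tilde v$ are continuous solutions of (3.1) on $[0,\tau]\times\bar B(y,3L)$.*

*Then there is $H\ge0$ on $(0,\tau]\times\mathbb R^3$, supported in $B(y,3L)$, such that*

$$H(t,x)\le e^{C_0\delta}G_t(x-y),\qquad(\partial_t-\Delta+V)H(t,x)\ge-\delta\,G_t(x-y). \tag{3.3}$$

*Moreover, $H(t,\cdot)$ tends to the Dirac mass at $y$ as $t\to0$, and*

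$$H(t,x)\ge t^{-3/2}/C_0\qquad\text{for }|x-y|\le\sqrt t. \tag{3.4}$$

### 3.2 Proof of Theorem 2.2

For use in Section 4, we work in a domain $\mathcal O$ that is either $\mathbb R^3$ or an open cube. For a cube, $J$ is taken with zero Dirichlet conditions, and $\Phi,\tilde\Phi$ need only solve (2.1) within distance $5L$ of $\mathcal O$.

Let $\Pi_t[F]$ be the solution at time $t$ of $(\partial_t-\Delta+V)D=0$ in $\mathcal O$ with zero initial data and boundary values $F$, as given by the Feynman–Kac formula. The operator $\Pi_t$ is positive, and it is zero when $\mathcal O=\mathbb R^3$. For a regular function $F$,

$$F(t)=J_{s,t}F(s)+\Pi_t[F\mathbf 1_{(s,t]}]+\int_s^tJ_{r,t}\big((\partial_r-\Delta+V)F\big)(r)\,dr. \tag{3.5}$$

If $F$ vanishes after a time $s<t$, then $\Pi_t[F]=J_{s,t}\Pi_s[F]$.

*(A) One box and one stopping time.* Fix $\delta\le\delta_0$ such that $e^{C_0\delta-\nu}+\delta/\nu<1$. Take $L$ from Proposition 3.4 and set $k=\ell\wedge10L$.

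Let $\sigma\ge0$ be a bounded stopping time and let $z\in\bar{\mathcal O}$. Restrict $\xi_\ell(\sigma+\cdot)$ to positive times and to the cube of side $k$ centred at $z$, and extend it periodically. The result is a white noise of period $k$, independent of $\mathcal F_\sigma$. Its mollification equals $\xi_{\varepsilon,\ell}(\sigma+\cdot)$ on $\bar B(z,4L)$. Apply Lemma 3.1 to this noise, and define the stopping time

$$\tau=\tau(\sigma,z)=\sigma+\big(1\wedge\inf\{t:N(t)\ge\delta^2\}\big).$$

Then $\tau-\sigma$ is independent of $\mathcal F_\sigma$. Only finitely many values of $k$ occur, so $\mathbb P(\tau<\sigma+1)\le C_\delta\sqrt\lambda$. For small $\lambda_\star$ there is therefore a constant $\vartheta=\vartheta(p,\nu)$ with

$$e^{C_0\delta}\big\|e^{-\nu(\tau-\sigma)}\big\|_{L^p(\Omega)}+\delta/\nu\le\vartheta<1. \tag{3.6}$$

Since $N(0)$ is deterministic, we also have $N(0)<\delta^2$, and hence $\tau>\sigma$.

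*(B) A pathwise inequality.* Let $y\in\bar{\mathcal O}\cap B(z,2)$. Let $H=H_{\sigma,z,y}$ be the function from Proposition 3.4, shifted to $(\sigma,\tau]$ and set to zero at other times.

For $t>\sigma$, apply (3.5) to $H$ on $[s,\tau\wedge t]$, apply $J_{\tau\wedge t,t}$ to the result, and let $s\downarrow\sigma$. By (3.3), for $x\in\mathcal O$,

$$\begin{aligned}J_{\sigma,t}(x,y)+\Pi_t[H](x)\le{}&e^{C_0\delta}\big(J_{\tau\wedge t,t}\,G_{\tau\wedge t-\sigma}(\cdot-y)\big)(x)\\&+\delta\int_\sigma^t\big(J_{r,t}\,G_{r-\sigma}(\cdot-y)\big)(x)\,dr.\end{aligned} \tag{3.7}$$

Here $J_{\sigma,t}(x,y)=0$ if $y\in\partial\mathcal O$.

*(C) The renewal inequality.* Fix $t$. Let $\mathfrak m$ be the smallest constant such that

$$\mathbb E\big[J_{\sigma,t}(x,y)^p\,\big|\,\mathcal F_\sigma\big]^{1/p}\le\mathfrak m\,e^{\nu(t-\sigma)}G_{t-\sigma}(x-y)\quad\text{a.s. on }\{\sigma<t\},$$

for all bounded stopping times $\sigma\ge0$ and all $x,y\in\mathcal O$. It is finite, because $V\ge-C_\varepsilon$ implies $J_{s,t}(x,y)\le e^{|C_\varepsilon|t}G^1_{t-s}(x-y)$.

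We take the $L^p$ norm of the right side of (3.7), conditionally on $\mathcal F_\sigma$. There are three contributions.

- On $\{\tau\ge t\}$, the first term equals $e^{C_0\delta}G_{t-\sigma}(x-y)$.
- On $\{\tau<t\}$, condition the first term on $\mathcal F_\tau$. Minkowski's inequality and the identity $G_{t-\tau}*G_{\tau-\sigma}=G_{t-\sigma}$ bound its norm by $e^{C_0\delta}\mathfrak m\,e^{\nu(t-\tau)}G_{t-\sigma}(x-y)$.
- Conditioning on $\mathcal F_r$ in the same way bounds the norm of the integrand by $\mathfrak m\,e^{\nu(t-r)}G_{t-\sigma}(x-y)$.

Adding these and using (3.6), we obtain on $\{\sigma<t\}$

$$\mathbb E\big[\big(J_{\sigma,t}(x,y)+\Pi_t[H](x)\big)^p\,\big|\,\mathcal F_\sigma\big]^{1/p}\le(e^{C_0\delta}+\vartheta\mathfrak m)\,e^{\nu(t-\sigma)}G_{t-\sigma}(x-y). \tag{3.8}$$

The choice $z=y$ gives $\mathfrak m\le e^{C_0\delta}+\vartheta\mathfrak m$, so $\mathfrak m\le e^{C_0\delta}/(1-\vartheta)$. Since $G\le2^{3/2}G^2$, the theorem follows. ∎

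### 3.3 Proof of Proposition 3.4

Implicit constants in this proof are universal. We use the rules

$$\mathcal A(fg)=f\mathcal Ag+g\mathcal Af-2\nabla f\cdot\nabla g,\qquad\frac{\mathcal Af}{f}=\mathcal A\log f-|\nabla\log f|^2 .$$

Set

$$\omega=\delta t^{1/10},\qquad\theta=\omega\sqrt t,\qquad\Lambda^2=\theta^2\big(|\nabla v|^2+|\nabla\tilde v|^2\big).$$

We work on $B(y,3L-1)$, where Lemma 3.3 gives $|v|+|\tilde v|\lesssim t^{-1/2}$ and hence $|I|\lesssim t^{-3/2}$. We apply Lemma 3.2 with $\eta\lesssim\delta^2$, so the functions it provides satisfy

$$|g|\lesssim\omega^2\sqrt t,\qquad|\nabla g|\lesssim\omega^2. \tag{3.9}$$

*(A) Removing the potential.* For each choice of sign, put $a_0=1+g_0$ and $a_1=\pm\theta+g_1$, where $g_0,g_1$ vanish at time zero and solve the linear system

$$\mathcal Ag_0=\tfrac12Z_1a_0-Z_0a_1,\qquad\mathcal Ag_1=Z_2a_0-\tfrac12Z_1a_1 .$$

Let $f_\pm=a_0+a_1v$. The product rule and (3.1) give the exact identity

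$$\mathcal Af_\pm=\big(\tfrac12Z_1+Z_2v\big)f_\pm\pm\theta'v+a_1I-2\nabla g_1\cdot\nabla v .$$

By (3.9), the last three terms are $O(\omega/t)$, $O(\omega/t)$ and $O(\omega\Lambda t^{-1/2})$ respectively. The same bounds give

$$f_\pm=1+O(\omega),\qquad\nabla\log f_\pm=\pm\theta\nabla v+O\big(\omega(\Lambda+t^{-1/2})\big).$$

It follows that

$$\mathcal A\log f_\pm=\tfrac12Z_1+Z_2v+\theta^2|\nabla v|^2+O\big(\omega(\Lambda^2+t^{-1})\big).$$

Define $\tilde f_\pm$ in the same way from $\tilde v$, and let $\Psi=\frac12\log(f_+f_-\tilde f_+\tilde f_-)$. The leading gradient terms cancel in $\nabla\Psi$, while their squares add up in $\mathcal A\Psi$. Thus

$$\begin{gathered}|\Psi|\lesssim\omega,\qquad|\nabla\Psi|\lesssim\omega(\Lambda+t^{-1/2}),\\ \mathcal A\Psi=Z_1+Z_2(v+\tilde v)+\Lambda^2+O\big(\omega(\Lambda^2+t^{-1})\big).\end{gathered} \tag{3.10}$$

The positive term $\Lambda^2$ will absorb every occurrence of $\nabla v$ and $\nabla\tilde v$.

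*(B) The Gaussian factor.* Let $g$ be the vector field with $\mathcal Ag=b$ and $g(0)=0$, and put $\zeta=x-y+g$. Then $\mathcal A\zeta=0$ and $\nabla\zeta=\mathrm{Id}+O(\omega^2)$. Hence $\Xi=|\zeta|^2/(4t)$ satisfies

$$\mathcal A\Xi=-\frac{\Xi}{t}-\frac{3}{2t}\big(1+O(\omega^2)\big),\qquad|\nabla\Xi|^2=\frac\Xi t\big(1+O(\omega^2)\big).$$

For a constant $C_1$ to be chosen, let

$$\Upsilon=-\tfrac32\log(4\pi t)-(1-\omega)\Xi+C_1\omega .$$

We have $\omega'=\omega/(10t)\ge0$, and $(1-\omega)-(1-\omega)^2(1+O(\omega^2))\ge\omega/2$ for small $\delta_0$. Therefore

$$\mathcal A\Upsilon-|\nabla\Upsilon|^2\ge\frac{\omega\,\Xi}{2t}+\Big(\frac{C_1}{10}-C\Big)\frac\omega t .$$

By (3.10) and Young's inequality,

$$|\nabla\Psi|^2+2|\nabla\Psi||\nabla\Upsilon|\le\frac{\omega\,\Xi}{2t}+C\omega(\Lambda^2+t^{-1}).$$

In both inequalities $C$ is independent of $C_1$. Choose $C_1$ large and then $\delta_0$ small. Together with (3.10), these inequalities show that $F=e^{\Psi+\Upsilon}$ satisfies

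$$\mathcal BF\ge\tfrac12\Lambda^2F. \tag{3.11}$$

By (3.9) we also have $\Xi\ge(1-\delta)|x-y|^2/(4t)-C\delta$, so

$$F\le e^{C\delta}(4\pi t)^{-3/2}e^{-(1-\delta)\Xi}\le e^{C'\delta}e^{-\delta\Xi}G_t(x-y). \tag{3.12}$$

*(C) The cutoff.* Fix a smooth $\chi_0:\mathbb R^3\to[0,1]$ that equals one on $B(0,1)$ and is supported in $B(0,2)$. Define

$$\chi=\chi_0(\zeta/L),\qquad H=\frac{h}{h(0,y)}\,\chi^2F .$$

The support of $H$ lies in $B(y,2L+1)$, inside the region where $F$ is defined. The first bound in (3.3) follows from (3.12).

Since $\mathcal A\zeta=0$, both $\nabla\chi$ and $\mathcal A(\chi^2)$ are $O(1)$. They vanish unless $|\zeta|\ge L$. On that set, $\Xi\ge L^2/(4t)\ge1/t$, and so $|\nabla\log F|\lesssim\Lambda+\Xi$. By (3.11) and Young's inequality,

$$\mathcal B(\chi^2F)=\chi^2\mathcal BF+F\mathcal A(\chi^2)-4\chi\nabla\chi\cdot\nabla F\ge-C\,\Xi F\,\mathbf 1_{\{\Xi\ge L^2/4\}} .$$

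As $\Xi e^{-\delta\Xi}\to0$ when $\Xi\to\infty$, the bounds (3.2) and (3.12) give the second inequality in (3.3) once $L=L(\delta)$ is large.

If $|x-y|\le\sqrt t$, then $\Xi\le1$ and $\chi=1$, which gives (3.4). Finally, $t^{3/2}H(t,y+\sqrt t\,x)\to G^1_1(x)$ as $t\to0$, and (3.3) provides a Gaussian majorant. Hence $H(t,\cdot)$ tends to the Dirac mass at $y$. ∎

## 4 Solution theory in infinite volume

### 4.1 A priori bounds

*Proof of Lemma 2.4.* For $z\in\mathbb Z^3$, form the periodic noise of Section 3.2(A) with $L=3$ and $\sigma=(t-1)\vee0$. By Lemma 3.3, on $B(z,10)$ we have

$$\sqrt\lambda\,\Phi(t)=R+hv,\qquad|hv|\lesssim K^7(t\wedge1)^{-1/2}.$$

The same holds for $\tilde\Phi$, with the same $R$. Lemma 3.1 gives $\mathbb EK^{7q}\lesssim1$, which proves the bound on the difference.

Let $(\psi_z)_{z\in\mathbb Z^3}$ be a smooth partition of unity by translates of a function supported in $B(0,2)$. Then $\sqrt\lambda\,\|\psi_z\Phi(t)\|_{-1/2-\kappa/2}\lesssim K^7(t\wedge1)^{-1/2}$. The remaining bound follows from

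$$\|\Phi(t)\|^q_{E'}\lesssim\sum_zw(z)^{q/2}\|\psi_z\Phi(t)\|^q_{-1/2-\kappa/2},$$

since $q\kappa/2>3$. ∎

The next lemma says that distant noise and distant initial data have little effect.

**Lemma 4.1.** *Let $\lambda>0$ be small and let $t>0$. Let $\Phi,\tilde\Phi$ be solutions with the same $\varepsilon$ and $m$, and with $S=0$. Suppose that they have periods $\ell\ge n$ and noises $\xi_{\varepsilon,\ell}$ and $\xi_{\varepsilon,n}$ respectively. If their initial data agree on $\mathcal O=(-n/4,n/4)^3$, then*

$$\mathbb E\|\Phi(t)-\tilde\Phi(t)\|_E\le o_n,$$

*where the sequence $o_n\to0$ depends only on $\lambda$ and $t$.*

*Proof.* We use Section 3.2 with $p=1$ and $\nu=1/2$. Constants may depend on $\lambda$ and $t$. For large $n$, the two noises agree within distance $5L$ of $\mathcal O$. By (3.5), the function $D(r)=e^{mr}(\Phi-\tilde\Phi)(r)$ satisfies $|D(t)|\le\Pi_t[|D|]$ in $\mathcal O$.

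Cover $\partial\mathcal O$ by $O(n^2)$ unit balls with centres $z\in\partial\mathcal O$. For each $z$, set $\sigma_0=0$ and $\sigma_{i+1}=\tau(\sigma_i,z)$. By (3.6), $\mathbb Ee^{-\nu\sigma_i}\le\vartheta^i$, and in particular $\sigma_i\to\infty$.

Let $x\in\partial\mathcal O\cap B(z,1)$ and $r\in(\sigma_i,\sigma_{i+1}]$, with $r\le t$. The part of $\partial\mathcal O$ within distance $\sqrt{r-\sigma_i}$ of $x$ has area at least a constant times $r-\sigma_i$. Lemma 3.3 and (3.4) therefore give

$$|D(r,x)|\lesssim(r-\sigma_i)^{-1/2}\lesssim\int_{\partial\mathcal O\cap B(z,2)}H_{\sigma_i,z,y}(r,x)\,dy,$$

where $dy$ is surface measure. Sum over $i$ and $z$, apply $\Pi_t$, and use (3.8). For $|x|\le n/8$ this gives

$$\mathbb E|D(t,x)|\lesssim n^2\sum_{i\ge0}\vartheta^i\sup_{r\le t,\ |x'|\ge n/8}G_r(x')\lesssim e^{-cn^2}. \tag{4.1}$$

Since $E'\subset E$ is compact, for every $\eta>0$ there are finitely many $f_j\in C_c^\infty$ such that $\|u\|_E\le\eta\|u\|_{E'}+\sum_j|u(f_j)|$ for all $u\in E'$. The claim now follows from (4.1) and Lemma 2.4. ∎

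### 4.2 Proof of Theorem 2.5

Suppose first that $\lambda$ is small, which is the only case needed for Theorem 1.1.

*(A) Construction.* Fix $\psi\in C_c^\infty((-\frac12,\frac12)^3)$ equal to one on $[-\frac14,\frac14]^3$. Let $T_n\phi$ be the $n$-periodisation of $\psi(\cdot/n)\phi$. The map $T_n$ is continuous from $E$ to $\mathcal C^{-1/2-\kappa}(\mathbb T^3_n)$.

Apply Lemma 4.1 with $m=1$ and initial data $T_\ell\phi$ and $T_n\phi$, where $\phi$ maximises the resulting difference over a finite subset of $C_c^\infty$. Let $\varepsilon\to0$ using Theorem 2.1, and then exhaust a countable dense subset of $E$. We obtain

$$\mathbb E\sup_{\phi\in E}\|\Phi^\ell_t(T_\ell\phi)-\Phi^n_t(T_n\phi)\|_E\le o_n,\qquad\ell\ge n.$$

Hence the limit

$$\Phi_t(\phi)=\lim_{n\to\infty}\Phi^n_t(T_n\phi) \tag{4.2}$$

exists in probability, uniformly in $\phi$, and is almost surely continuous in $\phi$.

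*(B) Convergence.* Take $\varepsilon_j,\ell_j,\phi_j$ as in the statement. By (2.2), the solution of (1.1) solves (2.1) with a mass $m_j\to1$. By Lemma 4.1, it is within $o_n$ in $L^1(\Omega;E)$ of the $n$-periodic solution with the same $\varepsilon_j,m_j$ and initial condition $T_n\phi_j$. That solution tends to $\Phi_t^n(T_n\phi)$ by Theorem 2.1. Letting $j\to\infty$ and then $n\to\infty$ proves the convergence.

*(C) Flow property.* Every $\phi\in E$ has an approximating sequence $\phi_j$, since $T_\ell\phi\to\phi$ for $\phi\in C_c^\infty$. Start the approximations at time $r$. Their values at time $s$ converge almost surely along a subsequence, and they are independent of the later noise. Applying (B) conditionally on $\mathcal F_s$ gives the flow property, and hence the Markov property. The Feller property follows from the continuity of $\Phi_t$.

*(D) General coupling.* Let $1/r$ be an integer and let $\varepsilon\le r$. If $\Phi$ solves (2.1) with $S=0$, then $r^{1/2}\Phi(r^2t,rx)$ solves it with the rescaled white noise, parameters $(r\lambda,\varepsilon/r,\ell/r)$, and mass

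$$m'=r^2m-r^2C_\varepsilon(\lambda)+C_{\varepsilon/r}(r\lambda).$$

The standard asymptotics $C^{(1)}_{\varepsilon,\infty}=c/\varepsilon+O(1)$ and $C^{(2)}_{\varepsilon,\infty}=c'|\log\varepsilon|+O(1)$ give $m'=O_\lambda(r)$. Taking $r$ small extends Lemma 4.1 to any $\lambda>0$, for $\varepsilon\le r$. Steps (A)–(C) then apply unchanged. ∎

## Appendix A. Space-time localisation bound

*Proof of Lemma 3.3.* Fix a smooth $\beta:\mathbb R\times\mathbb R^3\to[\frac12,3]$ with bounded derivatives, such that $\beta(1,0)=\frac12$ and $\beta=3$ on the parabolic boundary of $[0,1]\times B(0,1)$. Fix $B_0\ge1$ with

$$B_0^2/64\ge1+\sup|(\partial_t-\Delta)\beta| .$$

Let $\varrho(t,x')=\sqrt t\wedge(1-|x'-x|)$, and let $\varrho|v|$ attain its maximum at $(t_0,x_0)$. Write $\varrho_0$ and $A$ for the values of $\varrho$ and $|v|$ there. Since $-v$ solves an equation of the same form, we may assume $v(t_0,x_0)=A$. It suffices to rule out $\varrho_0A>C_*K^6$ for a large universal $C_*$.

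Suppose this inequality holds, and put $r=B_0K/A$. Then $A\ge K$ and $r\le B_0\varrho_0/(C_*K^5)\le\varrho_0/3$. On $[t_0-r^2,t_0]\times\bar B(x_0,r)$ we have $\varrho\ge\varrho_0/2$, so $|v|\le2A$ there. The function

$$\hat v(t,x')=A^{-1}v\big(t_0+r^2(t-1),\,x_0+rx'\big)$$

thus satisfies $|\hat v|\le2$ on $[0,1]\times\bar B(0,1)$, and $\hat v(1,0)=1$. It solves

$$\hat{\mathcal A}\hat v=\sum_{i=0}^2\hat Z_i\hat v^i-a\hat v^3+\hat S,\qquad\hat{\mathcal A}=\partial_t-\Delta-\hat b\cdot\nabla. \tag{A.1}$$

Here $\hat b=rb$, $\hat Z_i=r^2A^{i-1}Z_i$ and $a=r^2A^2h^2\ge B_0^2$, all evaluated at the rescaled point, and $|\hat S|\le5r^2\le1$.

For $\alpha>0$ and $r\le1$ we have $\|f(r\,\cdot)\|_{-\alpha}\lesssim r^{-\alpha}\|f\|_{-\alpha}$. Therefore

$$\|\hat b\|_{-1/10}+\sum_i\|\hat Z_i\|_{-3/5}\lesssim Kr^{9/10}+KAr^{7/5}\lesssim K^2r^{2/5}\lesssim C_*^{-2/5}.$$

For large $C_*$, Lemma 3.2 gives a function $g$ with $|g|\le\frac14$ and

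$$\hat{\mathcal A}g=\hat b\cdot\nabla\beta+\sum_i\hat Z_i(\beta+g)^i .$$

Then $\bar v=\beta+g$ satisfies $\hat{\mathcal A}\bar v=\sum_i\hat Z_i\bar v^i+(\partial_t-\Delta)\beta$. Since $a\bar v^3\ge B_0^2/64$, it is a supersolution of (A.1). It exceeds $2$ on the parabolic boundary. The comparison principle gives $1=\hat v(1,0)\le\bar v(1,0)\le\frac34$, a contradiction. ∎

## Appendix B. Stochastic estimates

**Lemma B.1.** *For $i=1,2$, the difference $C^{(i)}_{\varepsilon,\ell}-C^{(i)}_{\varepsilon,\infty}$ is $O(\ell^{-2})$ uniformly in $\varepsilon$, and it converges as $\varepsilon\to0$.*

*Proof.* Let $\Gamma_\ell(t,x)$, $t\ge0$, be the covariance function of $\mathcal L^{-1}\xi_{\varepsilon,\ell}$. Then

$$C^{(1)}_{\varepsilon,\ell}=\Gamma_\ell(0,0),\qquad C^{(2)}_{\varepsilon,\ell}=2\int_0^\infty\!\!\int_{\mathbb R^3}e^{-t}G^1_t(x)\,\Gamma_\ell(t,x)^2\,dx\,dt .$$

The function $\Gamma_\infty$ is a mollification of $\frac12\int_t^\infty e^{-r}G^1_r(x)\,dr$, so $|\Gamma_\infty|\lesssim e^{-|x|/2}(\sqrt t+|x|)^{-1}$. The function $\Gamma_\ell$ is its periodisation. Hence $|\Gamma_\ell-\Gamma_\infty|\lesssim e^{-\ell/4}$ for $|x|\le\ell/2$, and

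$$|\Gamma_\ell^2-\Gamma_\infty^2|\lesssim e^{-\ell/4}t^{-1/2}+t^{-1}\mathbf 1_{\{|x|>\ell/2\}} .$$

Since $\int_{|x|>\ell/2}G^1_t\lesssim t\ell^{-2}$, both bounds follow. Dominated convergence gives the limits. ∎

*Proof of Lemma 3.1.* We follow [JP23], keeping track of $\lambda$. We write $\prec$ and $\odot$ for the paraproduct and the resonant product. An exponent $\alpha-$ denotes an arbitrarily small loss from $\alpha$.

*(A) Quoted estimates.* On $\mathbb T^3_k$, put $c_1=\lambda C^{(1)}_{\varepsilon,k}$ and $c_2=\lambda^2C^{(2)}_{\varepsilon,k}$. With the coupling now included in the trees, let

$$X=\sqrt\lambda\,\mathcal L^{-1}\xi_{\varepsilon,k},\quad W=X^2-c_1,\quad Y=\mathcal L^{-1}W,\quad U=\mathcal L^{-1}(X^3-3c_1X).$$

Let $\mathfrak X$ be the sum of the $C^{1/8}([0,1];L^\infty)$ norms of $Y$ and $U$ and of the following norms, taken uniformly over $t\in[0,1]$.

| Object | Space |
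|---|---|
| $W$ | $\mathcal C^{-1-}$ |
| $X$ and $U\odot W-3c_2X$ | $\mathcal C^{-1/2-}$ |
| $U\odot X$, $\ Y\odot W-c_2$ and $\nabla Y\cdot\nabla Y-c_2$ | $\mathcal C^{0-}$ |
| $U$ | $\mathcal C^{1/2-}$ |
| $Y$ | $\mathcal C^{1-}$ |

For $\lambda=1$, all moments of $\mathfrak X$ are bounded uniformly in $\varepsilon$. See [CC18] and [MWX17, Theorem 1.1], and [JP23, Table 1 and Appendix] for the gradient term. By homogeneity, $\mathbb E\mathfrak X^q\lesssim\lambda^{q/2}$. Moreover, $Y/\lambda$ does not depend on $\lambda$ and lies in the second Wiener chaos. By hypercontractivity, $\sup|Y|/\lambda$ has an exponential moment bounded uniformly in $\varepsilon$.

Besides Bony's bounds for $\prec$ and $\odot$, we use the following standard estimates [Bon81, BCD11, GIP15, MW17]. Let $f,f'\in\mathcal C^\alpha$ with $\alpha\in(0,1)$, let $g\in\mathcal C^\beta$ and $g'\in\mathcal C^{\beta'}$, and let $P_t=e^{t(\Delta-1)}$.

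1. If $\beta+\beta'<0<\alpha+\beta+\beta'$, then $(f\prec g)\odot g'-f(g\odot g')\in\mathcal C^{\alpha+\beta+\beta'}$.
2. We have $f\prec(f'\prec g)-(ff')\prec g\in\mathcal C^{\alpha+\beta}$.
3. We have $\|e^f-e^f\prec f\|_{2\alpha}\lesssim e^{C\|f\|_{L^\infty}}(1+\|f\|_\alpha)^2$.
4. For $t\le1$, we have $\|P_t(f\prec g)-f\prec P_tg\|_\gamma\lesssim t^{-(\gamma-\alpha-\beta)_+/2}\|f\|_\alpha\|g\|_\beta$.

In 1 and 2, the norm is bounded by a constant times the product of the three norms.

*(B) Choice of $R$ and $h$.* Let $h=e^{-3Y}$ and $f=3h^{-1}U$. Solve $\mathcal L\Theta=f\prec W$ with $\Theta(0)=f(0)\prec Y(0)$, and set

$$Q=h\Theta-U,\qquad R=X+Q .$$

The difference $\Theta(t)-f(t)\prec Y(t)$ equals

$$P_t\big(f(0)\prec Y(0)\big)-f(t)\prec P_tY(0)+\int_0^t\Big(P_{t-s}\big(f(s)\prec W(s)\big)-f(t)\prec P_{t-s}W(s)\Big)ds .$$

By estimate 4 and the time regularity of $f$, the first difference is bounded in $\mathcal C^{9/8}$, and the integrand has norm of order $(t-s)^{-15/16-}$ there. Hence $\Theta-f\prec Y$ is bounded in $\mathcal C^{9/8}$.

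Let $d=C_\varepsilon-C_{\varepsilon,k}=O(\lambda)$. Using $(\partial_t-\Delta)h=-(3W-3Y+9|\nabla Y|^2)h$, we compute

$$\begin{aligned}Z_1={}&9(|\nabla Y|^2-c_2)-3Y-6XQ-3Q^2+d,\\ Z_0={}&\big\{3h^{-1}(UW-3c_2X)-f\prec W-3c_2f\big\}-6\big\{\nabla Y\cdot\nabla\Theta-c_2f\big\}\\&+\big(9(|\nabla Y|^2-c_2)-3Y\big)\Theta-h^{-1}\big(3XQ^2+Q^3-(1-m+d)R\big).\end{aligned}$$

*(C) Bounds.* Write $\approx$ for equality up to terms bounded in $\mathcal C^{-1/2-}$. The bound on $U\odot X$ gives $XU\approx0$. Estimate 1 and the identity $U^2=2U\prec U+U\odot U$ give $XU^2\approx0$. Since $h^{\pm1}$ and $\Theta$ lie in $\mathcal C^{1-}$, this controls $Z_2$, $Z_1$ and the second line of $Z_0$.

For the first brace, we have $UW-3c_2X\approx U\prec W$. Estimates 1–3 give

$$3h^{-1}(U\prec W)\approx f\prec W+3U(h^{-1}\odot W)\approx f\prec W+3f\,(Y\odot W)\approx f\prec W+3c_2f .$$

For the second brace, $\nabla\Theta-f\prec\nabla Y$ is bounded in $\mathcal C^{1/8}$ by (B). Estimate 1 then gives

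$$\nabla Y\cdot\nabla\Theta\approx f\,(\nabla Y\odot\nabla Y)\approx c_2f .$$

Apart from $d$, every term estimated contains a factor controlled by $\mathfrak X$. Consequently

$$\sup_{t\le1}N(t)\lesssim(\lambda+\mathfrak X)(1+\mathfrak X)^Ce^{C\sup|Y|},$$

which gives the moment bound for $\lambda\le\lambda_\star(k,q)$.

*(D) Freezing the past.* The construction uses the noise before time zero only through the smooth functions $X(0),Y(0),U(0)$. These are independent of the later noise. By Fubini's theorem, we can fix deterministic values of these three functions for which $\mathbb E\sup_{t\le1}N(t)^q$ is at most its average. The resulting $R$ and $h$ have all the stated properties. ∎

## References

[BCD11] H. Bahouri, J.-Y. Chemin and R. Danchin. *Fourier Analysis and Nonlinear Partial Differential Equations*. Springer, 2011.

[BDW25] R. Bauerschmidt, B. Dagallier and H. Weber. Holley–Stroock uniqueness method for the $\varphi^4_2$ dynamics. arXiv:2504.08606.

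[Bon81] J.-M. Bony. Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. *Ann. Sci. École Norm. Sup.* 14 (1981), 209–246.

[CC18] R. Catellier and K. Chouk. Paracontrolled distributions and the 3-dimensional stochastic quantization equation. *Ann. Probab.* 46 (2018), 2621–2679.

[CG25] I. Chevyrev and M. Gubinelli. Large field problem in coercive singular PDEs. arXiv:2510.20716.

[CLL13] T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. *Ann. Probab.* 41 (2013), 3026–3050.

[DFT26] A. Deya, R. Fukuizumi and L. Thomann. On the parabolic $\Phi^4_3$ model for the harmonic oscillator II: global existence and invariant measures. arXiv:2609.12026.

[DG26] P. Duch and M. Gubinelli. Mass gap for the fractional $\Phi^4_2$ model. arXiv:2611.17119.

[DHYZ25] P. Duch, M. Hairer, J. Yi and W. Zhao. Ergodicity of infinite volume $\Phi^4_3$ at high temperature. arXiv:2508.07776.

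[FO76] J. Feldman and K. Osterwalder. The Wightman axioms and the mass gap for weakly coupled $\phi^4_3$ quantum field theories. *Ann. Physics* 97 (1976), 80–135.

[GH19] M. Gubinelli and M. Hofmanová. Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space. *Comm. Math. Phys.* 368 (2019), 1201–1266.

[GIP15] M. Gubinelli, P. Imkeller and N. Perkowski. Paracontrolled distributions and singular PDEs. *Forum Math. Pi* 3 (2015), e6.

[Hai14] M. Hairer. A theory of regularity structures. *Invent. Math.* 198 (2014), 269–504.

[HL15] M. Hairer and C. Labbé. A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$. *Electron. Commun. Probab.* 20 (2015), no. 43.

[JP23] A. Jagannath and N. Perkowski. A simple construction of the dynamical $\Phi^4_3$ model. *Trans. Amer. Math. Soc.* 376 (2023), 1507–1522.

[KT25] F. Kunick and P. Tsatsoulis. Gradient-type estimates for the dynamic $\varphi^4_2$-model. *Stochastic Process. Appl.* 181 (2025), 104548.

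[MS76] J. Magnen and R. Sénéor. The infinite volume limit of the $\varphi^4_3$ model. *Ann. Inst. H. Poincaré A* 24 (1976), 95–159.

[MW17] J.-C. Mourrat and H. Weber. The dynamic $\Phi^4_3$ model comes down from infinity. *Comm. Math. Phys.* 356 (2017), 673–753.

[MW20] A. Moinat and H. Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. *Comm. Pure Appl. Math.* 73 (2020), 2519–2555.

[MWX17] J.-C. Mourrat, H. Weber and W. Xu. Construction of $\Phi^4_3$ diagrams for pedestrians. In *From Particle Systems to Partial Differential Equations*, Springer, 2017, 1–46.

[PQS07] P. Poláčik, P. Quittner and P. Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations. *Indiana Univ. Math. J.* 56 (2007), 879–908.

[Tri06] H. Triebel. *Theory of Function Spaces III*. Birkhäuser, 2006.

[Zvo74] A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. *Math. USSR Sb.* 22 (1974), 129–149.
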